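\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\kk{\mathbf{k}}
\newcommand\DD{\mathbb{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\muhom{\mu\mathit{hom}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
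\DeclareMathOperator{\Sing}{SS}
\DeclareMathOperator{\LCH}{LCH}

\begin{document}

\title{Brunnian links of Legendrian unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact topology, Legendrian links, Milnor invariants, microlocal sheaves}
\subjclass[2020]{53D10; 57K10; 57K33}

\begin{abstract}
We prove that if the components of a Legendrian link are unknots with $\tb=-1$ and every two of them are unlinked, then all Milnor invariants of the link vanish. In particular, no Brunnian link with at least three components and a nonzero Milnor invariant can be made of such unknots. This extends Mohnke's theorem on the Borromean rings. On the other hand, we construct nontrivial Brunnian links of such unknots with any number $n\geq 2$ of components. More generally, we show that the Milnor invariants of a Legendrian link vanish whenever it has an augmentation with the linearized contact homology of a union of disks.
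\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A {\it maximal unknot} is a Legendrian knot in $(\RR^3,\xi_{std})$ that is smoothly unknotted and has Thurston--Bennequin number $-1$, the largest possible value. Any two maximal unknots are Legendrian isotopic \cite{EF}. Much less is understood about the ways in which several of them can be linked together.

Eliashberg \cite{Eli93} asked whether every link of unknots can be realized by maximal unknots. Mohnke \cite{Mohnke} showed that the answer is no. He used the Kauffman polynomial bound on $\tb$ to exclude the Borromean rings and one of the two Whitehead links, and he realized the other Whitehead link. His note closes by raising the case of {\it Brunnian} links, those for which every proper sublink is trivial. The Kauffman bound can be tested on any given link, but we know of no general result on this case. There is a classical Euclidean counterpart, due to Freedman and Skora \cite{FS}: round circles that are pairwise unlinked form an unlink.

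In this paper, we show that nontrivial Brunnian links of maximal unknots exist, but that with three or more components they are never detected by Milnor's invariants \cite{Mil54,Mil57}. The obstruction comes from microlocal sheaf theory \cite{KS,STZ}. From sheaves attached to the components we build sheaves on $\RR^2\times\RR^2$, and microlocalizing these along the diagonal produces every unipotent representation of the link group.

We begin with the results on unknots. Throughout, Milnor invariants may have any length and may have repeated indices.

\begin{theorem}
\label{thm:unknots}
Let $\Lambda$ be a link of maximal unknots in which every $2$-component sublink is smoothly trivial. Then all Milnor invariants of $\Lambda$ vanish. If $\Lambda$ is also Brunnian, then each component is null-homotopic in the complement of the others.
\end{theorem}

The hypothesis on sublinks holds for every Brunnian link with $n\geq3$ components. Thus none of Milnor's links with $\bar\mu(12\dots n)=\pm1$, $n\geq 3$, can be realized by maximal unknots. The case $n=3$ is the Borromean rings. The theorem also excludes the iterated Bing doubles of the Hopf link and of either Whitehead link, since these have nonzero Milnor invariants \cite{Cochran}. The hypothesis cannot be weakened to the vanishing of linking numbers, because the Whitehead link realized by Mohnke has $\bar\mu(1122)=\pm1$.

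Unlike round circles, pairwise unlinked maximal unknots need not form an unlink.

\begin{theorem}
\label{thm:examples}
For every $n\geq2$ there is a smoothly nontrivial Brunnian link of $n$ maximal unknots.
\end{theorem}

However, the conclusion of Freedman and Skora does hold when the link group has as few generators as possible. This is the case for closed pure braids, and more generally for $n$-component links of bridge number $n$ or tunnel number $n-1$.

\begin{theorem}
\label{thm:rank}
Consider a smooth $n$-component link, $n\geq 2$, whose $2$-component sublinks are trivial and whose group is generated by $n$ elements. It can be realized by maximal unknots if and only if it is the unlink.
\end{theorem}

The links of Theorem \ref{thm:examples} are ribbon, and Milnor invariants are concordance invariants \cite{Casson}. This suggests a stronger statement.

\begin{conjecture}
\label{conj:slice}
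A link of maximal unknots in which every $2$-component sublink is trivial is smoothly slice.
\end{conjecture}

We do not prove this conjecture, and we do not determine which Brunnian links with vanishing Milnor invariants are realized.

We now state the general result. Call a Legendrian link {\it disk-like} if, for some field $\kk$ and some $\ZZ$-valued Maslov potential, its Chekanov--Eliashberg algebra \cite{Chekanov} has a graded augmentation $\varepsilon$ to $\kk$ whose linearized contact homology satisfies
\[\LCH^{\varepsilon}_m=0\qquad\text{for all } m\neq1.\]
A link that bounds disjoint Lagrangian disks in the $4$-ball is disk-like. The definition itself is combinatorial and provides no surface in the $4$-ball. Indeed, in higher genus an augmentation can have the linearized homology of a filling without coming from one \cite{Etgu}.

\begin{theorem}
\label{thm:main}
Let $\Lambda$ be a Legendrian link in $(\RR^3,\xi_{std})$. Suppose that either
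\begin{enumerate}
\item $\Lambda$ is disk-like, or
\item the components of $\Lambda$ are disk-like over a common field, and every $2$-component sublink is smoothly split.
\end{enumerate}
Then all Milnor invariants of $\Lambda$ vanish.
\end{theorem}

The proof is modeled on the classical argument for slice links \cite{Stallings,Casson}, in which the exterior of the disks has the same first homology as the link exterior and has no second homology. Here a category of sheaves takes the place of the missing exterior. Its building blocks are the kernels $G\boxtimes DG$, with their unit and trace morphisms, from Kashiwara's construction of the characteristic cycle \cite[\S9.4]{KS}. Cones of such morphisms are familiar from the twist functors of Seidel and Thomas \cite{ST}.

\section{Background}
\label{sec:background}

\subsection{Legendrian links}

We take $\xi_{std}=\ker(dz-y\,dx)$. The {\it front} of a Legendrian link is its projection to the $xz$-plane, which we denote by $M$. For a knot, $\tb$ is the writhe of the front minus half the number of cusps. A maximal unknot is Legendrian isotopic to the {\it eye}, whose front has two cusps and no crossings \cite{EF}.

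The Chekanov--Eliashberg algebra of the eye has a single Reeb chord generator, of degree $1$, and it has an augmentation over every field. Since linearized contact homologies are invariant under Legendrian isotopy, every maximal unknot is disk-like over every field. More generally, a link bounding disjoint Lagrangian disks is disk-like over $\mathbb{F}_2$ by the Seidel isomorphism \cite{EHK,DR}.

We will use the following standard fact.

\begin{lemma}
\label{lem:split}
If a Legendrian link $\Lambda_1\cup\Lambda_2$ is smoothly split, then after a Legendrian isotopy the two fronts are separated by a vertical line.
\end{lemma}

\begin{proof}
Let $B\subset\RR^3$ be a ball containing one component, say $\Lambda_1$, and missing the other. Perturb $\partial B$ to be convex. Its dividing set is connected by tightness, so by Giroux flexibility \cite{Giroux} we may assume that it has the standard characteristic foliation. By \cite{Eli92}, $B$ is then contactomorphic to a standard ball. Contact dilations shrink $\Lambda_1$, within $B$, into an arbitrarily small neighborhood of a point. A contact isotopy supported in $\RR^3\smallsetminus\Lambda_2$ carries this point, and hence a small neighborhood of it, to the right of $\Lambda_2$.
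\end{proof}

All of our theorems are invariant under Legendrian isotopy. When we attach sheaves to a link, we therefore assume that it is real analytic and has a generic front.

\subsection{Milnor invariants}

For a group $\pi$, write $\pi_1=\pi$ and $\pi_{q+1}=[\pi,\pi_q]$ for the lower central series. Let $\pi$ be the group of an $n$-component link and let $F$ be the free group of rank $n$. A choice of meridians gives a homomorphism $f\colon F\to\pi$. It is an isomorphism on $H_1$, so the induced maps $F/F_q\to\pi/\pi_q$ are surjective. Milnor's presentation of $\pi/\pi_q$ gives the following criterion.

\begin{theorem}[\cite{Mil57}; see also \cite{Hillman}]
\label{thm:milnor}
The following are equivalent:
\begin{enumerate}
\item all Milnor invariants of the link vanish,
\item every longitude lies in $\bigcap_q\pi_q$,
\item $f$ induces an isomorphism $F/F_q\to\pi/\pi_q$ for every $q$.
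\end{enumerate}
\end{theorem}

\subsection{Sheaves}

Fix a field $\kk$. For a real analytic manifold $X$, let $\cD(X)$ be the bounded derived category of $\RR$-constructible sheaves of $\kk$-vector spaces. We refer to its objects simply as sheaves, and write $\Sing$ for singular support. Verdier duality $D$ is a contravariant involution of $\cD(X)$. By \cite[Chapter III]{KS},
\begin{equation}
\label{eq:verdier}
\RHom(A,B)\cong R\Gamma_c(X;A\otimes DB)^*,\qquad D(A\boxtimes B)\cong DA\boxtimes DB.
\end{equation}
For sheaves with compact support, these and the K\"unneth formula for $R\Gamma_c$ give
\begin{equation}
\label{eq:kunneth}
\RHom(A\boxtimes A',B\boxtimes B')\cong\RHom(A,B)\otimes\RHom(A',B').
\end{equation}

Let $\delta\colon M\to M\times M$ be the diagonal embedding and $\Delta$ its image. Identify the conormal bundle of $\Delta$ with $T^*M$ by the first projection. Let $p\colon T^*M\to M$ be the bundle map, $a$ the fiberwise antipodal map, and $\dot T^*M$ the complement of the zero section. {\it Sato microlocalization} along $\Delta$ is a triangulated functor
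\[\mu\colon\cD(M\times M)\to\cD(T^*M).\]
We need only the following of its properties.
\begin{enumerate}
\item[(M1)] $\mu(\kk_\Delta)\cong\kk_{T^*M}$, and there is a natural isomorphism $Rp_*\mu(K)\cong\delta^!K$. There is a distinguished triangle
\[R\Gamma(M;\delta^{-1}K)[-2]\to R\Gamma(M;\delta^!K)\to R\Gamma(\dot T^*M;\mu(K))\xrightarrow{+1}\]
whose second arrow is restriction \cite[\S4.3]{KS}.
\item[(M2)] For $G\in\cD(M)$, we have $\delta^!(G\boxtimes DG)\cong R\mathcal{H}om(G,G)$ and $\mu(G\boxtimes DG)\cong\muhom(G,G)$. The latter has support $\Sing(G)$ \cite[\S\S3.4, 4.4, 6.1]{KS}.
\item[(M3)] There is a natural isomorphism $\mu(DK)\cong a^{-1}(D\mu(K))[-2]$ \cite[\S8.4]{KS}.
\end{enumerate}
By (M1) and (M2), every endomorphism of $G$ gives a section of $\muhom(G,G)$.

Let $(x,z;\xi,\zeta)$ be the coordinates on $T^*M$ and let $U=\{\zeta<0\}$. We identify $\RR^3\times\RR_{>0}$ with $U$ by $(x,y,z,r)\mapsto(x,z;ry,-r)$. A Legendrian link $\Lambda$ then determines a conic Lagrangian $L=\Lambda\times\RR_{>0}\subset U$.

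A {\it simple sheaf on $\Lambda$} is a compactly supported $G\in\cD(M)$ such that $\muhom(G,G)|_{\dot T^*M}$ is the constant sheaf $\kk_L$, generated by the section $\mathrm{id}_G$. Equivalently, $\Sing(G)\cap\dot T^*M=L$ and $G$ has microlocal rank one with respect to some Maslov potential; see \cite[\S7.5]{KS} and \cite{STZ}.

\begin{theorem}[\cite{NRSSZ}]
\label{thm:nrssz}
Let $\Lambda$ be a Legendrian link with a $\ZZ$-valued Maslov potential. For every graded augmentation $\varepsilon$ to $\kk$ there is a simple sheaf $G$ on $\Lambda$ with
\[\Hom(G,G[m])\cong\LCH^\varepsilon_{1-m}\qquad\text{for all }m.\]
\end{theorem}

This combines the equivalence $\mathcal{A}ug_+(\Lambda;\kk)\cong\mathcal{C}_1(\Lambda;\kk)$ of \cite{NRSSZ} with the computation there of the endomorphisms of an augmentation. For Theorem \ref{thm:unknots} we need it only for the maximal unknot.

\begin{theorem}[\cite{GKS}; see also \cite{STZ}]
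\label{thm:gks}
A compactly supported contact isotopy $\phi_t$ of the cosphere bundle of $M$ induces an autoequivalence of the bounded derived category of all sheaves on $M$. It preserves compactness of supports and moves singular supports, away from the zero section, by $\phi_1$.
\end{theorem}

\section{Vanishing of Milnor invariants}
\label{sec:vanishing}

Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_n$ be a Legendrian link. Set $L_i=\Lambda_i\times\RR_{>0}$ and $L=\bigcup L_i$, and let
\[E=U\smallsetminus L=(\RR^3\smallsetminus\Lambda)\times\RR_{>0}.\]
The fundamental group of $E$ is the link group $\pi$, and $H^1(E;\kk)\cong\kk^n$.

\begin{definition}
An {\it orthogonal system} on $\Lambda$ is a choice of a simple sheaf $G_i$ on each $\Lambda_i$ such that $\RHom(G_i,G_i)=\kk$ and $\RHom(G_i,G_j)=0$ for $i\neq j$.
\end{definition}

We first show that each hypothesis of Theorem \ref{thm:main} provides such a system.

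\begin{lemma}
\label{lem:disklike}
A disk-like link carries an orthogonal system.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:nrssz} there is a simple sheaf $G$ on $\Lambda$ with $\RHom(G,G)$ concentrated in degree $0$. Apply the triangle in (M1) to $G\boxtimes DG$. Since $G$ has compact support, \eqref{eq:verdier} and (M2) turn it into
\[\RHom(G,G)^*[-2]\to\RHom(G,G)\to R\Gamma(L;\kk)\xrightarrow{+1}.\]
The first term is concentrated in degree $2$. Hence the map $c\colon\Hom(G,G)\to H^0(L;\kk)=\kk^n$ is bijective. Composition with an endomorphism $g$, on either side, sends the section $\mathrm{id}_G$ to $c(g)\,\mathrm{id}_G$. It therefore acts on $\kk_L$ as multiplication by $c(g)$, and so $c$ is an isomorphism of algebras.

Idempotents split in the bounded derived category of an abelian category \cite{BS}, and summands of constructible sheaves are constructible. The $n$ coordinate idempotents thus give a decomposition $G=\bigoplus G_i$. Over $\dot T^*M$, the summand $\muhom(G_i,G_i)$ of $\kk_L$ is $\kk_{L_i}$, so $G_i$ is a simple sheaf on $\Lambda_i$. Finally, the cohomology of $\bigoplus_{i,j}\RHom(G_i,G_j)$ has total dimension $n$, so it is spanned by the identities of the $G_i$.
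\end{proof}

\begin{lemma}
\label{lem:pairwise}
Suppose that each $\Lambda_i$ is disk-like over $\kk$ and that $\Lambda_i\cup\Lambda_j$ is smoothly split for all $i\neq j$. Then $\Lambda$ carries an orthogonal system.
\end{lemma}

\begin{proof}
Lemma \ref{lem:disklike}, applied to each component, gives simple sheaves $G_i$ with $\RHom(G_i,G_i)=\kk$. Fix $i\neq j$. By Lemma \ref{lem:split} and Theorem \ref{thm:gks}, we have $\RHom(G_i,G_j)\cong\RHom(G_i',G_j')$. Here $G_i'$ and $G_j'$ have compact support and are locally constant away from two fronts that are separated by a vertical line. Each sheaf vanishes on the unbounded component of the complement of its own front. Their supports are therefore disjoint, and $\RHom(G_i',G_j')=0$.
\end{proof}

For the rest of this section, fix an orthogonal system $G_1,\dots,G_n$. Define objects of $\cD(M\times M)$ by
\[S_0=\kk_\Delta,\qquad P_i=G_i\boxtimes DG_i,\qquad S_i=P_i[-1]\qquad(1\leq i\leq n).\]
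Define triangulated functors $\Psi$ and $\Phi$ on $\cD(M\times M)$ by
\[\Psi(K)=\mu(K)|_U,\qquad\Phi(K)=\mu(K)|_E.\]
By (M1) and (M2),
\[\Psi(S_0)=\kk_U,\qquad\Psi(P_i)=\kk_{L_i},\qquad\Phi(S_0)=\kk_E,\qquad\Phi(S_i)=0\quad(i\geq1).\]

\begin{lemma}
\label{lem:ext}
Let $1\leq i,j\leq n$.
\begin{enumerate}
\item $\RHom(S_0,S_0)=\kk$ and $\RHom(S_i,S_i)=\kk$, while $\RHom(S_i,S_j)=0$ for $i\neq j$.
\item $\RHom(S_0,S_i)=\kk[-1]$. A generator $u_i\colon S_0\to S_i[1]$ satisfies $\Psi(u_i)\neq0$.
\item $\RHom(S_i,S_0)=\kk[-1]$. A generator $v_i\colon S_i\to S_0[1]$ satisfies $\Psi(v_i)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $\RHom(\kk_\Delta,\kk_\Delta)=R\Gamma(M;\kk)=\kk$. By \eqref{eq:kunneth} and duality,
\[\RHom(P_i,P_j)\cong\RHom(G_i,G_j)\otimes\RHom(G_j,G_i),\]
which gives the other two claims.

For (2), adjunction and (M2) give
\[\RHom(\kk_\Delta,P_i)\cong R\Gamma(M;\delta^!P_i)\cong\RHom(G_i,G_i)=\kk.\]
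Let $u_i\colon\kk_\Delta\to P_i$ correspond to the identity. By the naturality in (M1), $\mu(u_i)$ takes a generating section of $\kk_{T^*M}$ to the section $\mathrm{id}_{G_i}$. Since $G_i$ is simple, this section generates $\kk_{L_i}$ over $U$. Hence $\Psi(u_i)\neq0$.

For (3), let $s$ exchange the two factors of $M\times M$, and consider the contravariant equivalence $\DD=s^{-1}\circ D$. We have $\DD(\kk_\Delta)\cong\kk_\Delta[2]$, and $\DD(P_i)\cong P_i$ by \eqref{eq:verdier}. Therefore
\[\RHom(P_i,\kk_\Delta[2])\cong\RHom(\kk_\Delta,P_i)=\kk,\]
with generator $\DD(u_i)$. Put $v_i=\DD(u_i)[-1]$. The map $s$ fixes $\Delta$ and acts by $-1$ on its conormal bundle, so $\mu\circ s^{-1}\cong a^{-1}\circ\mu$. Combined with (M3), this gives a natural isomorphism $\Psi(\DD K)\cong(D\Psi(K))[-2]$. Thus $\Psi(v_i)$ is isomorphic to a shift of the Verdier dual of $\Psi(u_i)$, and it is nonzero by (2).
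\end{proof}

Define $J\in\cD(M\times M)$ by a distinguished triangle
\begin{equation}
\label{eq:J}
S_0\xrightarrow{\ \alpha\ }J\xrightarrow{\ \beta\ }\bigoplus_{i=1}^nS_i\xrightarrow{(v_1,\dots,v_n)}S_0[1].
\end{equation}
Since $\Phi$ kills the third term, $\Phi(\alpha)$ is an isomorphism. We use it to identify $\Phi(J)$ with $\kk_E$. The object $J$ plays the role of the constant sheaf on the exterior of a system of slice disks.

\begin{lemma}
\label{lem:J}
The object $J$ has the following properties.
\begin{enumerate}
\item $\RHom(S_i,J)=0$ for $1\leq i\leq n$.
\item $\Hom(S_0,J[m])$ has dimension $1$ for $m=0$, dimension $n$ for $m=1$, and vanishes otherwise.
\item The map $\Phi\colon\Hom(S_0,J[m])\to\Hom(\kk_E,\kk_E[m])=H^m(E;\kk)$ is bijective for $m=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\RHom(S_i,-)$ to \eqref{eq:J}. By Lemma \ref{lem:ext}, the last two terms both become $\kk$ in degree $0$. The map between them sends the inclusion of $S_i$ to $v_i$, so it is an isomorphism.

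For (2), apply $\RHom(S_0,-)$ to \eqref{eq:J}. The first term becomes $\kk$ and the third becomes $\kk^n[-1]$. It follows that $\Hom(S_0,J)$ is spanned by $\alpha$, that composition with $\beta[1]$ is an isomorphism
\begin{equation}
\label{eq:degree-one}
\Hom(S_0,J[1])\cong\bigoplus_{i=1}^n\kk\,u_i,
\end{equation}
and that the groups in all other degrees vanish.

For (3), the case $m=0$ holds because $\Phi(\alpha)$ is an isomorphism. To treat $m=1$, let $\iota\colon L\to U$ be the inclusion. We claim that $\iota^!\Psi(J)=0$. The submanifold $L$ is closed and cooriented of codimension $2$, so $\iota^!\kk_U\cong\kk_L[-2]$. Hence $\iota^!\Psi$ takes the last arrow of \eqref{eq:J} to a morphism $\kk_L[-1]\to\kk_L[-1]$. On the component $L_i$, this morphism is the adjoint of $\Psi(v_i)$. It is nonzero by Lemma \ref{lem:ext}, and so it is an isomorphism because $L_i$ is connected. This proves the claim.

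Since $\Psi(J)$ has no cohomology with supports in $L$, the restriction map
\[\Hom(\kk_U,\Psi(J)[1])\to\Hom(\kk_E,\Phi(J)[1])\]
is bijective. Now suppose that $g\in\Hom(S_0,J[1])$ satisfies $\Phi(g)=0$. Then $\Psi(g)=0$. Write $\beta[1]\circ g=(c_1u_1,\dots,c_nu_n)$. Applying $\Psi$ gives $c_i\Psi(u_i)=0$, so every $c_i$ is zero, and $g=0$ by \eqref{eq:degree-one}. Thus $\Phi$ is an injective map between two vector spaces of dimension $n$.
\end{proof}

Let $\cA$ be the class of objects of $\cD(M\times M)$ that can be built from $0,S_0,\dots,S_n$ by finitely many extensions. Here $A$ is an extension of $A''$ by $A'$ if there is a distinguished triangle $A'\to A\to A''\to A'[1]$. Note that $J\in\cA$.

A local system on $E$ is {\it unipotent} if it has a finite filtration with all quotients isomorphic to $\kk_E$. For each $A\in\cA$, the object $\Phi(A)$ is a unipotent local system placed in degree $0$.

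\begin{lemma}
\label{lem:comparison}
Let $A\in\cA$.
\begin{enumerate}
\item $\Hom(A,J[m])=0$ for $m\neq0,1$.
\item $\dim\Hom(A,J[1])-\dim\Hom(A,J)=(n-1)\rank\Phi(A)$.
\item The map $\Phi\colon\Hom(A,J[m])\to\Hom(\Phi(A),\kk_E[m])$ is bijective for $m\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for $S_0,\dots,S_n$ by Lemma \ref{lem:J}. Suppose that they hold for $A'$ and $A''$, and let $A$ be an extension of $A''$ by $A'$. Writing $H^m(-)=\Hom(-,J[m])$, we have exact sequences
\[H^{m-1}(A')\to H^m(A'')\to H^m(A)\to H^m(A')\to H^{m+1}(A'').\]
These give (1) for $A$. They also show that the left side of (2) is additive, and the right side is additive too.

The functor $\Phi$ maps this sequence to the corresponding one for $\Hom(\Phi(-),\kk_E[m])$. For $m\leq1$, the comparison map is bijective on the first, second and fourth terms. It is injective on the fifth term, by (3) if $m\leq0$ and by (1) if $m=1$. The five lemma gives (3) for $A$.
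\end{proof}

\begin{lemma}
\label{lem:surjective}
Every unipotent local system $V$ on $E$ is isomorphic to $\Phi(A)$ for some $A\in\cA$.
\end{lemma}

\begin{proof}
We induct on the rank, the case $V=0$ being clear. If $V\neq0$, there is an exact sequence $0\to\kk_E\to V\to V'\to0$ with $V'$ unipotent. By induction, $V'\cong\Phi(A')$ with $A'\in\cA$. By Lemma \ref{lem:comparison}, the class of this sequence in $\Hom(V',\kk_E[1])$ is $\Phi(e)$ for some $e\colon A'\to J[1]$. Complete $e$ to a distinguished triangle $J\to A\to A'\to J[1]$. Then $A\in\cA$ and $\Phi(A)\cong V$.
\end{proof}

Local systems on $E$ are the same as $\kk\pi$-modules. An extension of two local systems is again a local system, so $\Hom$ and $\Ext^1$ may be computed in either category. The last two lemmas therefore give a statement about the link group alone.

\begin{proposition}
\label{prop:euler}
Every finite-dimensional unipotent $\kk\pi$-module $V$ satisfies
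\[\dim\Ext^1_{\kk\pi}(V,\kk)-\dim\Hom_{\kk\pi}(V,\kk)=(n-1)\dim V.\]
\end{proposition}

This is the Euler characteristic formula for a free group of rank $n$, and it determines the nilpotent quotients of $\pi$. Let $I\subset\kk\pi$ and $I_F\subset\kk F$ be the augmentation ideals.

\begin{lemma}
\label{lem:group-ring}
The meridian map $f$ induces an isomorphism $\kk F/I_F^m\to\kk\pi/I^m$ for every $m\geq1$.
\end{lemma}

\begin{proof}
The meridians span $I/I^2=H_1(\pi;\kk)$, so the maps $I_F^m/I_F^{m+1}\to I^m/I^{m+1}$ are surjective. The source has dimension $n^m$. It suffices to prove that $d_m=\dim I^m/I^{m+1}$ equals $n^m$.

For $m\geq1$, the module $V=\kk\pi/I^m$ is unipotent of dimension $d_0+\dots+d_{m-1}$, and $\Hom_{\kk\pi}(V,\kk)=\kk$. Every module map $\kk\pi\to\kk$ vanishes on $I^m$. The sequence $0\to I^m\to\kk\pi\to V\to0$ therefore gives
\[\Ext^1_{\kk\pi}(V,\kk)\cong\Hom_{\kk\pi}(I^m,\kk)=(I^m/I^{m+1})^*.\]
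By Proposition \ref{prop:euler},
\[d_m=1+(n-1)(d_0+\dots+d_{m-1}).\]
Since $d_0=1$, induction gives $d_m=n^m$.
\end{proof}

\begin{proposition}
\label{prop:vanishing}
If $\Lambda$ carries an orthogonal system, then all of its Milnor invariants vanish.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:milnor}, we must show that $f(w)\notin\pi_q$ whenever $w\in F\smallsetminus F_q$.

First suppose that $\kk$ has characteristic $0$. The Magnus expansion of $w-1$ has a nonzero integer coefficient in some degree less than $q$, so $w-1\notin I_F^q$. By Lemma \ref{lem:group-ring}, $f(w)-1\notin I^q$. Since $g-1\in I^q$ for all $g\in\pi_q$, it follows that $f(w)\notin\pi_q$.

Now suppose that $\kk$ has characteristic $\ell>0$. The group $F/F_q$ is finitely generated, torsion-free and nilpotent, so it is residually a finite $\ell$-group \cite{Gruenberg}. Choose a surjection $h\colon F\to Q$ onto a finite $\ell$-group with $Q_q=1$ and $h(w)\neq1$. The augmentation ideal of $\kk Q$ is nilpotent, so $\kk F\to\kk Q$ factors through $\kk F/I_F^m\cong\kk\pi/I^m$ for some $m$. This gives a homomorphism $h'\colon\pi\to(\kk Q)^\times$ with $h'\circ f=h$ and $h'(\pi_m)=1$. The meridians generate $\pi/\pi_m$, so $h'(\pi)=Q$. Hence $h'(\pi_q)=1$, whereas $h'(f(w))\neq1$.
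\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:vanishing}, by Lemma \ref{lem:disklike} in case (1) and by Lemma \ref{lem:pairwise} in case (2).

\begin{corollary}
If each component of a Legendrian link bounds a Lagrangian disk in the $4$-ball and every $2$-component sublink is smoothly split, then all Milnor invariants of the link vanish.
\end{corollary}

The disks in this corollary are allowed to intersect one another.

\section{Links of maximal unknots}
\label{sec:unknots}

In this section we deduce the two obstructions stated in the introduction. Both use the fact that a free group $F$ satisfies $\bigcap_qF_q=1$.

\begin{restated}{\ref{thm:unknots}}
Let $\Lambda$ be a link of maximal unknots in which every $2$-component sublink is smoothly trivial. Then all Milnor invariants of $\Lambda$ vanish. If $\Lambda$ is also Brunnian, then each component is null-homotopic in the complement of the others.
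\end{restated}

\begin{proof}
Maximal unknots are disk-like over every field, so the first claim is a case of Theorem \ref{thm:main}(2). Suppose that $\Lambda$ is Brunnian. Then the complement of $\Lambda\smallsetminus\Lambda_i$ has free fundamental group. The class of $\Lambda_i$ in this group is the image of the $i$th longitude. By Theorem \ref{thm:milnor} it lies in every term of the lower central series, so it is trivial.
\end{proof}

\begin{proposition}
\label{prop:rank}
Let $\Lambda$ be an $n$-component link satisfying either hypothesis of Theorem \ref{thm:main}. If its group is generated by $n$ elements, then $\Lambda$ is smoothly trivial.
\end{proposition}

\begin{proof}
Let $g\colon F\to\pi$ be a surjection from the free group of rank $n$. By Theorems \ref{thm:main} and \ref{thm:milnor}, $\pi/\pi_q\cong F/F_q$. Finitely generated nilpotent groups are Hopfian, so the surjection $F/F_q\to\pi/\pi_q$ induced by $g$ is injective. Thus $\ker g\subset\bigcap_qF_q=1$ and $\pi$ is free. A link with free group is trivial \cite[Chapter 1]{Hillman}.
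\end{proof}

Since a row of disjoint eyes realizes the unlink, this proves Theorem \ref{thm:rank}.

\begin{remark}
Theorem \ref{thm:unknots} can also be applied to sublinks. Consider any Legendrian realization of a link whose $2$-component sublinks are trivial. Whenever $\bar\mu(i_1\dots i_r)\neq0$, at least one of the components $\Lambda_{i_1},\dots,\Lambda_{i_r}$ has $\tb\leq-2$.
\end{remark}

\section{Nontrivial Brunnian links}
\label{sec:examples}

In this section we construct the links of Theorem \ref{thm:examples} as band sums. The contact geometry required is the usual Legendrian saddle move (compare \cite{EHK}), in the following form.

\begin{lemma}
\label{lem:band}
Let $O_0,\dots,O_n$ be a row of disjoint eyes, oriented clockwise. Let $\gamma$ be an embedded arc from $O_0$ to $O_1$ whose interior misses all of them. Then some oriented band sum $K$ of $O_0$ and $O_1$, along a band whose core is isotopic to $\gamma$, is a Legendrian knot in the complement of $O_2\cup\dots\cup O_n$ with $\tb(K)=-1$.
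\end{lemma}

\begin{proof}
Slide the ends of $\gamma$ to the right cusp of $O_0$ and the left cusp of $O_1$. Isotope it to a Legendrian arc with generic front that leaves the first cusp, and arrives at the second, moving to the right. Remove these two cusps and join the free ends by two copies of the arc that differ by a small vertical translation. The upper copy joins the upper strands of the two eyes, so this is an oriented band sum.

The two copies have opposite orientations. Hence the crossings of the band with itself, or with $O_0$ and $O_1$, contribute $0$ to the writhe. Each cusp of the arc produces two cusps and one positive crossing, which together contribute $0$ to $\tb$. Two of the original four cusps remain, so $\tb(K)=-1$.
\end{proof}

\begin{restated}{\ref{thm:examples}}
For every $n\geq2$ there is a smoothly nontrivial Brunnian link of $n$ maximal unknots.
\end{restated}

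\begin{proof}
Choose disjoint spanning disks for $O_0,\dots,O_n$. Choose a ball $D^2\times[0,1]$ that meets $O_i$ in a segment $\{b_i\}\times[0,1]$ and meets its spanning disk in $\rho_i\times[0,1]$, where $\rho_i$ is an arc from $b_i$ to $\partial D^2$. Join a base point $b\in D^2$ to each $b_i$ by an arc $\sigma_i$. We take these arcs to be disjoint except at $b$, and to meet the $\rho_j$ only at the points $b_i$. They determine positive meridians $x_0,\dots,x_n$, which freely generate both the group of the punctured disk and the group of the unlink. Define
\[w_1=x_0x_1^{-1},\qquad w_j=w_{j-1}x_jw_{j-1}^{-1}x_j^{-1}\quad(2\leq j\leq n),\qquad w=w_n.\]
Let $\gamma$ run from $O_0$ to $(b,0)$ along $\sigma_0\times\{0\}$, then along the graph of a loop in the punctured disk representing $w$, and then to $O_1$ along $\sigma_1\times\{1\}$. Let $K$ be given by Lemma \ref{lem:band}, and put $\Lambda=K\cup O_2\cup\dots\cup O_n$.

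First we check that $\Lambda$ is Brunnian. Deleting $K$ leaves an unlink. Deleting $O_j$, for $j\geq2$, fills in the puncture $b_j$ and makes the loop null-homotopic. The graphs of a null-homotopy give an isotopy of $\gamma$ to an arc whose interior misses all the remaining spanning disks. The disks of $O_0$ and $O_1$ and the band then form an embedded disk, however the band is twisted, and this disk is disjoint from the others. So every proper sublink is trivial. In particular $K$ is unknotted, and hence it is a maximal unknot.

Next we check that $\Lambda$ is nontrivial. It bounds ribbon disks in the $4$-ball, made from $n+1$ disks and one band. The group of their exterior is
\[\Gamma=\langle x_0,\dots,x_n\mid x_0=wx_1w^{-1}\rangle,\]
and the link group surjects onto $\Gamma$ \cite[Chapter 1]{Hillman}. If $\Lambda$ were trivial, then $\Gamma$ would be generated by $n$ elements.

Abelianize by $x_0\mapsto t_1$ and $x_j\mapsto t_j$ for $j\geq1$, and let $R=\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]$. The Alexander module of $\Gamma$ is the $R$-module generated by symbols $dg$, for $g\in\Gamma$, subject to $d(gh)=dg+\bar g\,dh$. Here $\bar g$ is the image of $g$ in $R$. Every $w_j$ has image $1$, so
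\[dw_1=dx_0-dx_1,\qquad dw_j=(1-t_j)\,dw_{j-1}.\]
The relation of $\Gamma$ becomes $dx_0-dx_1=(1-t_1)\,dw$, that is,
\[\varphi\cdot(dx_0-dx_1)=0,\qquad\text{where }\varphi=1-\prod_{j=1}^n(1-t_j).\]
The module is therefore $R^n\oplus R/(\varphi)$. As $n\geq2$, the polynomial $\varphi$ has more than one term and is not a unit.

If $\Gamma$ had $n$ generators, there would be a surjection $R^n\to R^n\oplus R/(\varphi)$. Its composition with the projection to $R^n$ would be a surjective endomorphism of $R^n$, and hence injective. This would force $R/(\varphi)=0$, a contradiction. Thus $\Lambda$ is nontrivial.
\end{proof}

\end{document}
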